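# An Optimal Correction for the Density of States and Its Gain with System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the optimal correction of a simulated density of states (DOS) to two exact data, the ground-state degeneracy and the total number of states. It is measured during the run at constant cost per move. For the 2D Ising model with $N=L^2$ spins and plus boundary, sampled by $t$ single flips in a flat histogram, we prove that the corrected logarithm of the DOS has asymptotic variance $N^{2+o(1)}/t$ in both phases. No choice of weights and no smooth correction of the histogram can beat order $N^2/t$. The linear correction leaves a variance of at least $N^2L^{3/8-o(1)}/t$. The gain therefore grows as a power of the size.

---

The multicanonical [1] and Wang-Landau [2] methods obtain the DOS $g(E)$ from a walk that visits all energies about equally often. A free walk would need of order $N^2$ moves per round trip, but for the Ising model Dayal et al. measured $N^2L^{0.74}$ [3]. One line of work attacks this delay inside the simulation, with optimized weights [4,5], cluster updates [5] or irreversible moves [6], and supports the gain numerically. Another imposes exact information after the run, as constraints in a transition-matrix fit [7] or as sum rules [8]. Lei [9] spreads the mismatch between two normalizations linearly over the levels and reports a drop of 50% to 65% in the root-mean-square (rms) error, with no dependence on size. We know of no such correction whose gain has been proved to grow with the size. Here we show that the same two data remove critical slowing down from the errors in both phases.

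We begin with the correlations among the errors. Let $P$ be an irreducible aperiodic chain on a finite set $\Omega$, reversible with respect to $\pi(\sigma)\propto w(\mathcal H(\sigma))$. Here $\mathcal H$ is the energy and the weights $w$ are fixed. We assume that the symmetries of $\mathcal H$ and $P$ permute the ground states, of energy $E_1$, transitively. This covers the periodic $Q$-state Potts model. The histogram $H(E)$ of $t$ moves gives the estimate

$$S(E)=\ln\frac{g(E_1)\,H(E)\,w(E_1)}{H(E_1)\,w(E)} . \tag{1}$$

Write $p(E)=\pi(\mathcal H=E)$, and let $(\cdot,\cdot)$ be the inner product in $L^2(\pi)$. To first order, $S(E)-\ln g(E)$ is the time average of

$$a_E=\frac{1_{\mathcal H=E}}{p(E)}-\frac{1_{\mathcal H=E_1}}{p(E_1)} .$$

By the central limit theorem for finite chains, time averages of mean-zero functions, multiplied by $\sqrt t$, have a Gaussian limit with covariance

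$$\Gamma(F,G)=\big(F,(1+P)(1-P)^{-1}G\big)=2\big(F,(1-P)^{-1}G\big)-(F,G). \tag{2}$$

"Variance" below always refers to this limit.

The second exact datum is $\sum_E g(E)=|\Omega|$. Its violation is $\Delta=\ln\big(\sum_Ee^{S(E)}/|\Omega|\big)$. To first order, $\Delta$ is the time average of $b=\sum_E\nu(E)a_E$, where $\nu$ is uniform on $\Omega$ and $\nu(E)=g(E)/|\Omega|$. If $\mu_E$ is the microcanonical average, then for any function $h$

$$(a_E,h)=\mu_E(h)-\mu_{E_1}(h),\qquad (b,h)=\nu(h)-\mu_{E_1}(h). \tag{3}$$

We consider the corrections

$$S_u(E)=S(E)-u(E)\,\Delta . \tag{4}$$

The profiles $u=0$ and $u=1$ are the two usual normalizations. Lei's profile rises linearly from 0 at $E_1$ to 1 at the peak of the DOS. Every differentiable rule that leaves $S$ unchanged when $\Delta=0$ has the form (4) to first order, because the derivative of the change vanishes along the surface $\Delta=0$. Completing the square in $\Gamma(a_E-ub,a_E-ub)$ gives the variance

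$$V_u(E)=V_f(E)+[u(E)-f(E)]^2\,\Gamma(b,b),\qquad f(E)=\frac{\Gamma(a_E,b)}{\Gamma(b,b)} . \tag{5}$$

Thus $f$ is optimal at every level and every size.

One running sum suffices to measure $f$. Set $U=0$ whenever the walk is in a ground state, and add $1/w(E)$ to $U$ at every other step. Let $\bar U(E)$ be the mean of $U$ over the visits to $E$. We propose to use (4) with

$$\hat f(E)=\frac{Y(E)}{\sum_{E'}\hat\nu(E')Y(E')},\qquad Y(E)=2\bar U(E)-B(E)+B(E_1), \tag{6}$$

where $\hat\nu=e^{S}/\sum e^{S}$ and

$$B(E)=\frac1{w(E)}-\frac{|\Omega|\,\delta_{E,E_1}}{w(E_1)g(E_1)} .$$

To justify (6), note that $B(\mathcal H)$ is a positive multiple of $b$. Let $\phi(\sigma)$ be the expected sum of $B$ along a walk from $\sigma$, stopped just before it reaches a ground state. Then $(1-P)\phi=B$ off the ground level. The difference of the two sides is constant on the ground level by symmetry and has mean zero, so it vanishes there too. By reversibility, $\phi(\sigma)$ is the stationary mean of $U$ given the present state $\sigma$. The ergodic theorem and (2) now give $Y(E)\to\Gamma(a_E,B)$, hence $\hat f\to f$ almost surely. Since $\Delta$ is of order $t^{-1/2}$, the measured profile attains the variance $V_f$.

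Equation (5) is the usual optimal control variate, and estimating its coefficient from regenerations is an established idea [10]. The sum $U$ is an analogue of the walker label of Ref. [4]. Our main result concerns how much the correction gains.

Take the Ising model $\mathcal H=-\sum\sigma_x\sigma_y$ on an $L\times L$ square $\Lambda$, with $L$ odd and all outside spins plus. Each move is a Metropolis flip at a uniformly random site. The weights are flat up to constants, $c\le w(E)g(E)\le C$. Throughout, $c$ and $C$ denote positive constants independent of $L$. The energy density $e=E/N$ runs from $-2$ at the ground state to $0$ at the peak, and its critical value is $e_c=-\sqrt2$. Put $\theta(E)=1$ for $e>e_c$ and $\theta(E)=0$ for $e<e_c$.

**Theorem.** *Let $I$ be a compact subset of $(-2,0)\setminus\{e_c\}$. As $L\to\infty$, uniformly over the levels with $e\in I$:*

*(i) $V_f(E)\le N^{2+o(1)}$.*

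*(ii) $V_u(E)\ge cN^2$ for every profile $u$. This holds for all positive weights $w$, flat or not.*

*(iii) For every bounded profile $u$,*

$$V_u(E)=\big\{[u(E)-\theta(E)]^2+o(1)\big\}\,\Gamma(b,b),\qquad \Gamma(b,b)\ge \frac{cN^2L^{3/8}}{\ln^2L}.$$

Lei's profile tends to $(e+2)/2$, which stays away from $\theta$ on $I$. At equal accuracy, (6) therefore needs less simulation time than the linear correction by a factor of at least $L^{3/8-o(1)}$. By (ii), no optimized ensemble with these moves can improve on (6) by more than $N^{o(1)}$.

Part (iii) also fixes the gain of the linear correction. Let $L\to\infty$, and then let $I$ exhaust the range. With $x_c=1-1/\sqrt2$, the ratio of the linearly corrected to the uncorrected rms error tends to

$$\left[\frac{x_c^3+(1-x_c)^3}{3(1-x_c)}\right]^{1/2}\approx0.42 .$$

The linear correction thus saturates at a reduction of 58%, close to the values observed in Ref. [9]. The reduction given by (6) tends to 100%.

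We now prove the theorem. Let $\sigma^x$ be $\sigma$ flipped at $x$, and let

$$D(h)=(h,(1-P)h)=\frac1{2N}\sum_{\sigma,x}\min\{\pi(\sigma),\pi(\sigma^x)\}\,[h(\sigma^x)-h(\sigma)]^2 .$$

For mean-zero $F$ and nonconstant $h$,

$$\frac{(F,(1+P)h)^2}{2D(h)}\le\Gamma(F,F)\le2\sup_{h'}\frac{(F,h')^2}{D(h')} . \tag{7}$$

The left side is the Cauchy-Schwarz inequality for $\Gamma$, applied to $F$ and $(1-P)h$. The supremum on the right equals $(F,(1-P)^{-1}F)$.

Part (ii) follows at once. Take $F=a_E-ub$, and let $h$ be a 1-Lipschitz function of the energy. A flip changes $\mathcal H$ by at most 8. Hence $D(h)\le32$ and $(F,(1+P)h)=2(F,h)+O(1+|u|)$. If $|u|>3$, the choice $h=\mathcal H$ gives $|(F,h)|\ge(|u|-1)|E_1|$. If $|u|\le3$, take $h=\max\{0,\kappa N-|\mathcal H-E|\}$, where $2\kappa$ is the distance from $I$ to $\{-2,0\}$. This $h$ vanishes at the ground state, and $\nu(h)=O(1)$ by Chebyshev's inequality. So $(F,h)=\kappa N-O(1)$. In both cases (7) gives $V_u\ge cN^2$.

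The other parts use equilibrium properties of the canonical measure $\mu_\beta$. Write $p_\beta(E)=\mu_\beta(\mathcal H=E)$ and $v(\beta)=\mathrm{Var}_\beta\mathcal H$. We take three facts from the exact solution [11]:

- The energy density $e(\beta)$ is continuous and strictly decreasing, with $e(\beta_c)=e_c$ and $|e'(\beta)|\le C\ln(2+1/|\beta-\beta_c|)$.
- The spontaneous magnetization satisfies $m(\beta)\ge c(\beta-\beta_c)^{1/8}$ just above $\beta_c$.
- The inverse correlation length along an axis is at least $2|\beta-\beta_c|$.

By reflection positivity, the last fact bounds the truncated correlation of the infinite-volume plus state. The GHS inequality [12] transfers the bound to every domain with plus boundary:

$$0\le\langle\sigma_x;\sigma_y\rangle\le e^{-2|\beta-\beta_c|\,|x-y|_\infty}. \tag{8}$$

If $F$ and $G$ depend on the spins in $A$ and $A'$, the FKG inequality gives [13]

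$$|\langle F;G\rangle|\le\|F\|_\infty\|G\|_\infty\sum_{x\in A,\,y\in A'}\langle\sigma_x;\sigma_y\rangle . \tag{9}$$

Fixing $\sigma_y=+$ raises $\langle\sigma_x\rangle$ by $\langle\sigma_x;\sigma_y\rangle/(1+\langle\sigma_y\rangle)$. Fixing boundary spins one at a time, we get for plus domains $A\subset A'$

$$0\le\langle\sigma_x\rangle_A-\langle\sigma_x\rangle_{A'}\le\sum_{y\in\partial A\cap A'}e^{-2|\beta-\beta_c|\,|x-y|_\infty}. \tag{10}$$

By monotone coupling, (10) controls all local observables. Finally, for bounded $\beta$ each pattern on a site and its four neighbors has conditional probability at least $c$, given all other spins. So each pattern occurs at $cN$ or more sites of the odd sublattice, except with probability $e^{-cN}$. We call this the pattern bound.

For part (i), we first estimate the canonical energy distribution. Fix a small $\delta>0$ and let $J=\{\beta\ge0:|\beta-\beta_c|\ge\delta\}$. Uniformly on $J$,

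$$v(\beta)\asymp Ne^{-8\beta},\qquad \max_Ep_\beta(E)\le C/\sqrt{v(\beta)} . \tag{11}$$

For bounded $\beta$, the upper bound on $v$ follows from (8) and (9). For large $\beta$ it follows from the convergent low-temperature expansion [12], in which $\ln Z+\beta E_1$ is analytic in $z=e^{-2\beta}$ near 0 and bounded by $CN|z|^4$.

For the remaining bounds, let $K$ count the odd sites with four plus neighbors. Its mean is at least $cN$ by FKG, and its variance is at most $CN$ by (9). So $K\ge cN$ except with probability $C/N$. Given all other spins, $\mathcal H$ is a constant plus 8 times a binomial variable with parameters $K$ and $1/(1+e^{8\beta})$. The variance and the largest probability of this binomial give (11).

We also need a lower bound. Let $\beta$ be bounded, possibly near $\beta_c$, and let $1\le\lambda\le C\ln N$. For every level $E$,

$$v(\beta)\le\lambda N,\quad|\mu_\beta(\mathcal H)-E|\le\sqrt{\lambda N}\quad\Longrightarrow\quad p_\beta(E)\ge cN^{-1/2}e^{-C\lambda}. \tag{12}$$

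Indeed, let $K'$ count the odd sites with exactly three plus neighbors. Given all other spins, $\mathcal H$ is a constant plus 4 times a binomial variable with parameters $K'$ and $1/(1+e^{4\beta})$. All levels are congruent modulo 4. By the pattern bound and Chebyshev's inequality, with probability at least $1/2$ we have $K'\ge cN$ and the conditional mean is within $3\sqrt{\lambda N}$ of $E$. Stirling's formula then gives (12).

Second, we compare the flat histogram with a mixture of canonical ensembles, in the spirit of Ref. [14]. Let $D_\beta$ be $D$ with $\mu_\beta$ in place of $\pi$. We claim that

$$\int_Jv(\beta)\,D_\beta(h)\,d\beta\le CN\,D(h). \tag{13}$$

Fix $E$ and one component of $J$. Let $\beta_0$ maximize $p_\beta(E)$ on that component, allowing $\beta_0=\infty$. Since $\partial_\beta^2\ln p_\beta(E)=-v(\beta)$, (11) gives

$$p_\beta(E)\le p_{\beta_0}(E)\exp\big[-c\,v(\beta)\min\{1,(\beta-\beta_0)^2\}\big].$$

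The range $|\beta-\beta_0|\le1$ contributes at most $C\sqrt{v(\beta_0)}\,p_{\beta_0}(E)\le C$ to $\int v\,p_\beta(E)\,d\beta$. The rest contributes at most $\int ve^{-cv}d\beta\le C$. There are $O(N)$ levels, so

$$\int_Jv(\beta)\,\mu_\beta(\sigma)\,d\beta\le \frac{C}{g(\mathcal H(\sigma))}\le CN\pi(\sigma).$$

The integral of a minimum is at most the minimum of the integrals, and (13) follows.

Third, we bound the relaxation of small boxes. Let $T(\ell)$ be the largest mixing time of the continuous-time heat-bath dynamics, over plus squares of odd side at most $\ell$ and over all $\beta\ge\beta_c+\delta$. We need

$$T(\ell)=e^{o(\ell)} . \tag{14}$$

Far better bounds are known at each fixed $\beta$ [15], but uniformity in $\beta$ is essential here. Gheissari and Sly [16] prove that there are $\beta_1$ and $C$ such that the mixing time is at most $\exp[C\max\{1,\ln\ell\}^3]$ for all $\beta>\beta_1$. For the compact interval $[\beta_c+\delta,\beta_1]$ we follow the strip argument of Ref. [17] and check that it is uniform.

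Fix $\varepsilon>0$, and omit integer parts. Take a rectangle of width $\ell$ and height between $2\varepsilon\ell$ and $\ell$, with minus on top and plus on the other sides. An interface joins its upper corners $x_1$ and $x_2$. By the random-line representation [18], the interface passes through a dual site $y$ with probability at most

$$e^{-\tau(y-x_1)-\tau(x_2-y)}\big/\langle\sigma_{x_1}\sigma_{x_2}\rangle^* .$$

The star denotes the dual rectangle, with free boundary, at the dual temperature. The surface tension $\tau$ is the decay rate of dual correlations in infinite volume. It is a strictly convex norm with the lattice symmetries, and it is continuous in $\beta$ [11,18]. Hence $\tau(1,2\varepsilon)\ge\tau(1,0)+2\gamma$ on the whole interval, for some $\gamma>0$. If $y$ has depth at least $\varepsilon\ell-1$, reflection and the triangle inequality bound the numerator by $Ce^{-\ell[\tau(1,0)+2\gamma]}$.

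For the denominator, fix $\beta$. Choose a distance $k$ and a finite free box in which the dual correlation at horizontal distance $k$ exceeds $e^{-k[\tau(1,0)+\gamma]}$. This strict inequality persists at nearby $\beta$, so finitely many choices cover the interval. Chaining translates of the box with the Griffiths inequalities bounds the denominator below by $ce^{-\ell[\tau(1,0)+\gamma]}$. The interface therefore reaches depth $\varepsilon\ell-1$ with probability at most $C\ell^2e^{-\gamma\ell}$.

Below the interface the spins have plus boundary in a smaller domain, so they dominate the plus measure of the rectangle. By monotone coupling, any change of the top boundary alters the law of the rows deeper than $\varepsilon\ell$ by at most $\zeta=C\ell^4e^{-\gamma\ell}$ in total variation.

Now cover the plus square by $q\le1/\varepsilon$ horizontal strips of height $2\varepsilon\ell$, each overlapping the previous one by half and the last cut off at the top. Resample them from bottom to top. After step $j$, the union of the first $j$ strips is within $(j-1)\zeta$ of its Gibbs law given the untouched spins above. This follows by induction, because step $j+1$ reads only those rows of the union that are deeper than $\varepsilon\ell$. For large $\ell$, one sweep thus ends within $1/16$ of equilibrium from any start.

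Let $\Pi_j$ be the conditional expectation that resamples strip $j$, and $\Pi$ the full expectation. The operator $\Pi_1\cdots\Pi_q-\Pi$ has norm at most $1/8$ on $L^\infty$ and at most 2 on $L^1$. By interpolation its norm on $L^2$ is at most $1/2$, and so

$$\|h-\Pi h\|_2\le2\sum_j\|h-\Pi_jh\|_2 .$$

The canonical-path bound [17] shows that a strip with any boundary has inverse gap at most $C\ell^Ce^{C\varepsilon\ell}$, with $C$ independent of $\varepsilon$. The square then has mixing time at most $C_\varepsilon\ell^Ce^{C\varepsilon\ell}$. Since $\varepsilon$ is arbitrary, (14) holds.

Fourth, we deduce that for every $\eta>0$, every $\beta\in J$ and all functions $F,h$,

$$\mathrm{Cov}_\beta(F,h)^2\le C_\eta N^{1+\eta}\big[\mathrm{Var}_\beta F+N^{-10}\|F\|_\infty^2\big]D_\beta(h). \tag{15}$$

For $\beta<\beta_c$ we use Ref. [19]. It bounds the inverse log-Sobolev constant, in arbitrary external fields, in terms of the zero-field susceptibility. This gives $\mathrm{Var}_\beta h\le CND_\beta(h)$, and (15) follows.

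For $\beta>\beta_c$ we localize the dynamics as in Ref. [20]. Couple the stationary heat-bath process $\sigma(s)$ monotonically with the process $\sigma^+(s)$ started from all plus. Let $d(s)$ be the probability that they differ. Each site $x$ lies in a square of side $\ell$ in $\Lambda$ whose boundary inside $\Lambda$ is at distance at least $\ell/2$ from $x$. If $\ell\ge L$, we use $\Lambda$ itself. Freezing the spins outside this square at plus only raises $\sigma^+$. By (10),

$$d(s)\le CN\big[\ell e^{-\delta\ell}+2^{-s/T(\ell)}\big].$$

Taking $\ell$ to be a large multiple of $\ln s$ and using (14), we get $d(s)\le C_kNs^{-k}$ for every $k$.

The process $\sigma^+$ is independent of $\sigma(0)$. So the autocovariance of $F$ at time $s$ is at most $\min\{\mathrm{Var}_\beta F,\,4\|F\|_\infty^2d(s)\}$. Splitting at $s=N^\eta$ bounds its time integral by $C_\eta N^\eta$ times the bracket in (15). By Cauchy-Schwarz, $\mathrm{Cov}_\beta(F,h)^2$ is at most this integral times the heat-bath Dirichlet form of $h$. That form is at most $ND_\beta(h)$, which proves (15).

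We can now connect each level to an exact datum without crossing the transition. Put $\beta_L=\frac18\ln N$, so that $v\ge c$ on $J\cap[0,\beta_L]$. We have $\partial_\beta\mu_\beta(h)=-\mathrm{Cov}_\beta(\mathcal H,h)$. For $\beta,\beta'$ in the same component of $J\cap[0,\beta_L]$, (15) and (13) give

$$[\mu_\beta(h)-\mu_{\beta'}(h)]^2\le\beta_L\,C_\eta N^{1+\eta}\int_Jv(s)D_s(h)\,ds\le C_\eta N^{2+\eta}\ln N\;D(h). \tag{16}$$

For a level with $e\in I$, the solution of $\mu_\beta(\mathcal H)=E$ lies in a fixed compact subset of the interior of $J$, provided $\delta$ is small. By (11) and (12), $p_\beta(E)\ge c/\sqrt{v}$ on an interval $W$ around it of length at least $c/\sqrt{v}$. The same holds for $E=E_1$ with $W=[\beta_L-1,\beta_L]$, by the low-temperature expansion. In both cases $v$ varies by a bounded factor on $W$.

The function $F=1_{\mathcal H=E}/p_\beta(E)$ has $\mathrm{Cov}_\beta(F,h)=\mu_E(h)-\mu_\beta(h)$ and $\mathrm{Var}_\beta F\le C\sqrt v$. Therefore

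$$\frac1{|W|}\int_W[\mu_E(h)-\mu_\beta(h)]^2d\beta\le C_\eta N^{1+\eta}\int_Wv\,D_\beta(h)\,d\beta\le C_\eta N^{2+\eta}D(h). \tag{17}$$

If $e<e_c$, (16) and (17) join $\mu_E$ to $\mu_{E_1}$. If $e>e_c$, they join $\mu_E$ to the canonical measure at $\beta=0$, which is $\nu$. By (3), $(a_E-\theta b,h)^2\le N^{2+o(1)}D(h)$ for all $h$. Then (7) and (5) give

$$V_f(E)\le V_\theta(E)\le N^{2+o(1)}, \tag{18}$$

which is part (i).

For part (iii) we exhibit a slow observable built from the magnetization $M=\sum_x\sigma_x$. From now on set

$$\delta=L^{-1/2},\qquad r=L^{1/2}\ln^2L,\qquad M_*=\tfrac13Nm(\beta_c+\delta)\ge cL^{31/16}.$$

Call a quantity negligible if it is smaller than every power of $1/L$. For $|\beta-\beta_c|\ge\delta$, (8)–(10) make correlations and boundary effects across distance $r$ negligible. The mean of $M$ is at least $3M_*$ for $\beta\ge\beta_c+\delta$, and at most $CLr=o(M_*)$ for $\beta\le\beta_c-\delta$.

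Expand the $2k$-th central moment of $M$ as a sum over $2k$ sites. A term is negligible if one site is farther than $r$ from all the others. At most $C_k(Nr^2)^k$ terms remain. Since $Lr/M_*\le L^{-7/16+o(1)}$ and $k$ is arbitrary,

$$\mu_\beta\big(|M-\mu_\beta(M)|>M_*/4\big)\ \text{ is negligible for }|\beta-\beta_c|\ge\delta . \tag{19}$$

Consider the levels in $[-1.7N-32,\,-N+32]$. Call such a level good if it is within 2 of $\mu_\beta(\mathcal H)$ for some $\beta$ with $|\beta-\beta_c|\ge\delta$ and $v(\beta)\le C_0N\ln N$. Call it bad otherwise. For a good level, (12) gives $p_\beta(E)\ge N^{-C}$, so the event in (19) is also negligible under $\mu_E$. Levels whose energy density stays away from $e_c$ are good by (11).

To count the bad levels, write $v$ as the sum over bonds of $\partial_\beta\langle\sigma_x\sigma_y\rangle$. Each term is nonnegative by the Griffiths inequalities. Let $v_{\rm out}$ collect the $O(Lr)$ bonds within $3r$ of the boundary, and let $v_{\rm in}$ collect the rest. Then $\int v_{\rm out}\,d\beta\le CLr$.

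For $|\beta-\beta_c|\ge\delta$, the mean of an inner bond and its covariances agree with their infinite-volume values up to negligible errors. The bound on $e'(\beta)$ thus gives $v_{\rm in}\le CN\ln N$ there. Evaluating the inner bonds at $\beta_c\pm\delta$ also gives $\int_{|\beta-\beta_c|<\delta}v_{\rm in}\,d\beta\le CN\delta\ln N$.

For large $C_0$, the inequality $v>C_0N\ln N$ with $|\beta-\beta_c|\ge\delta$ forces $v\le2v_{\rm out}$. Since $v=-\partial_\beta\mu_\beta(\mathcal H)$, the mean energies of all excluded $\beta$ fill a set of length at most $C(Lr+N\delta\ln N)$. Each bad level accounts for a separate interval of length 4 in this set. Hence

$$n_{\rm bad}\le CL^{3/2}\ln^2L . \tag{20}$$

Define $h=1$ when $\mathcal H\le-1.7N$ and $h=0$ when $\mathcal H\ge-N$. At the other energies let $h$ be 0 for $M\le M_*$, 1 for $M\ge2M_*$, and linear in $M$ between. On a good level, except with negligible probability, $h$ is constant on all configurations within two flips. This includes the levels near the two energy thresholds. On a bad level, a flip changes $h$ by at most $2/M_*$. Each level has probability at most $C/N$, so

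$$D(h)\le \frac{Cn_{\rm bad}}{NM_*^2}+\text{negligible}\le CL^{-35/8}\ln^2L . \tag{21}$$

By (3), $(b,(1+P)h)\to-2$. Then (7) gives $\Gamma(b,b)\ge cL^{35/8}/\ln^2L$, which is the stated bound. Comparing it with (18) and using (5), we find $f-\theta\to0$ and $V_f=o(\Gamma(b,b))$. Inserting these in (5) completes the proof of the theorem.

The same observable shows that transition-matrix data [7] do not by themselves remove the slow error. Let $T_{E'E''}$ be the microcanonical fraction of flips that lead from $E'$ to $E''$. A least-squares fit with fixed link weights estimates $\ln[g(E)/g(E_1)]$ by the sum of $j_{E'E''}\ln(\hat T_{E'E''}/\hat T_{E''E'})$ over links. Here $j$ is a unit current from $E_1$ to $E$, so $|j|\le1$. Linearizing the measured ratios gives an error that is the time average of a function $F_E$ satisfying

$$(F_E,\psi)=(a_E,\psi)+\sum_{\rm links}j_{E'E''}\;\overline{\psi(\sigma)-\psi(\sigma')} .$$

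The bar averages over all flips $\sigma\to\sigma'$ from $E'$ to $E''$. Take $\psi=(1+P)h$. Links starting outside the above energy range contribute nothing. Links from good levels contribute negligibly, because the pattern bound gives $T_{E'E''}\ge c$ there. Links from bad levels contribute at most $Cn_{\rm bad}/M_*\to0$ in total. Also $(a_E,\psi)\to-2\theta$ on $I$. By (7) and (21), this estimate, corrected with any bounded profile $u$, has variance at least

$$c\,\big\{[u(E)-\theta(E)]^2-o(1)\big\}\,N^2L^{3/8}/\ln^2L .$$

With either normalization, or with the linear correction, it is therefore worse than (6) by a power of $L$ in at least one phase. A constrained fit has its own profile, which we have not determined. It can escape this bound only if that profile tends to $\theta$.

We note the limits of the result. Equations (5) and (6) hold for general models, but the theorem is proved only for the Ising model with plus boundary, and the exponent $3/8$ is not claimed to be sharp. The limit $t\to\infty$ is taken first. In the energy windows omitted from $I$ we prove optimality but no rate. The weights are fixed; the $1/t$ Wang-Landau algorithm is known to have the same limiting covariance under other assumptions on the moves [21]. By (18), the step profile $\theta$ already reaches the optimal exponent. It normalizes each phase at its own end, as is often done in thermodynamic integration. The rule (6) finds this step without being told where the transition is, and it remains optimal at finite size. No simulations were performed for this work.

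To summarize, one running sum determines the best use of the ground-state degeneracy and the total number of states. For the 2D Ising model, the linear correction lowers the rms error in the two phases by a fixed 58% at large size. The optimal correction lowers it by a further factor of at least $L^{3/16-o(1)}$ and reaches the variance $N^{2+o(1)}/t$, whose exponent no choice of weights can improve.

---

[1] B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).

[2] F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).

[3] P. Dayal et al., Phys. Rev. Lett. **92**, 097201 (2004).

[4] S. Trebst, D. A. Huse, and M. Troyer, Phys. Rev. E **70**, 046701 (2004).

[5] Y. Wu et al., Phys. Rev. E **72**, 046704 (2005).

[6] T. Vogel and Y. W. Li, arXiv:2601.18980.

[7] J.-S. Wang and R. H. Swendsen, J. Stat. Phys. **106**, 245 (2002).

[8] M. Weigel, W. Janke, and C.-K. Hu, Phys. Rev. E **65**, 036109 (2002).

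[9] S. Lei, arXiv:1205.3244.

[10] S. S. Lavenberg, T. L. Moeller, and C. H. Sauer, Oper. Res. **27**, 134 (1979); D. L. Iglehart and P. A. W. Lewis, J. ACM **26**, 271 (1979).

[11] B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[12] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017); R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[13] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972); C. M. Newman, ibid. **74**, 119 (1980).

[14] N. Madras and M. Piccioni, Ann. Appl. Probab. **9**, 1202 (1999).

[15] E. Lubetzky, F. Martinelli, A. Sly, and F. L. Toninelli, J. Eur. Math. Soc. **15**, 339 (2013); S. Ganguly and R. Gheissari, arXiv:2611.31180.

[16] R. Gheissari and A. Sly, arXiv:2605.08052.

[17] F. Martinelli, J. Stat. Phys. **76**, 1179 (1994); F. Cesi, G. Guadagni, F. Martinelli, and R. H. Schonmann, ibid. **85**, 55 (1996).

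[18] C.-E. Pfister and Y. Velenik, Commun. Math. Phys. **204**, 269 (1999).

[19] R. Bauerschmidt and B. Dagallier, arXiv:2202.02301.

[20] F. Martinelli and F. L. Toninelli, Commun. Math. Phys. **296**, 175 (2010).

[21] G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre, and G. Stoltz, Math. Comp. **84**, 2297 (2015).
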